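\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}_x}

\title{Feynman maps on compact Lie groups:\\ a short real-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Drago, Mazzucchi and Moretti on the Feynman map of a compact Lie group $G$ with a bi-invariant metric. The tools are an explicit formula for the Cartan development in $G\times G$, integration by parts and a telescoping sum. A single estimate of order $1/n$, uniform in the times at which the path is evaluated, yields the Schr\"odinger group, the integrals of cylinder functions and every term of the Dyson series.
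\end{abstract}
\tableofcontents

\section{Introduction}

Feynman \cite{Fey} proposed to describe quantum evolution by a sum over paths. On a Riemannian manifold $(M,\boldsymbol g)$ with Laplace-Beltrami operator $\Delta$, his prescription associates to the Schr\"odinger equation
\begin{equation}\label{Sch}
 i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2}\Delta\psi+V\psi\,,\qquad \psi(0,\cdot)=\psi_0\,,
\end{equation}
the heuristic expression
\begin{equation}\label{heur}
 \psi(t,x)=C^{-1}\int_{\gamma(0)=x}
 e^{\frac{i}{2\hbar}\int_0^t|\dot\gamma|^2\dd s}\,
 e^{-\frac i\hbar\int_0^tV(\gamma(s))\dd s}\,\psi_0(\gamma(t))\,\dd\gamma\,.
\end{equation}
Even for $M=\bR^d$ no complex measure underlies this formula \cite{Cam}. One way to give it a meaning is the \emph{Feynman map}, a limit of oscillatory integrals over polygonal paths with a growing number of vertices \cite{ELT,AlBr,AlHKMa}.

Several constructions are available on curved spaces. For the heat equation, approximations by piecewise geodesics were analysed by Andersson and Driver \cite{AnDri}. For \eqref{Sch}, time-slicing approximations with a scalar curvature correction were studied by Miyanishi \cite{Miy} and Fukushima \cite{Fuk}, while Thaler \cite{Tha1,Tha2} used stochastic processes in the complexification of a compact Lie group or of a symmetric space. Elworthy and Truman \cite{ELT81} suggested carrying the Euclidean Feynman map to $M$ by the Cartan development. Drago, Mazzucchi and Moretti \cite{DMM} realized this proposal on compact Lie groups, for \emph{finite energy functions}, that is, finite linear combinations of eigenfunctions of $\Delta$. Related results on the Heisenberg group are in \cite{DMP}.

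The purpose of this paper is to give a simpler proof of the main result of \cite{DMM}, which reads as follows.

\medskip
\noindent\textbf{Theorem} (Drago, Mazzucchi, Moretti):
\textit{Let $G$ be a compact Lie group with a bi-invariant metric, let $x\in G$, $t>0$, and set $U(s):=e^{\frac{i\hbar s}{2}\overline\Delta}$. Let $\cF_{x,t}$ be the Feynman map of Definition \ref{def-F}, and let $\phi_1,\dots,\phi_k,\psi_0,V\colon G\to\bC$ be finite energy functions.
\begin{enumerate}[(1)]
\item If $0\le t_1\le\dots\le t_k\le t$ and $f(\gamma)=\phi_1(\gamma(t_1))\cdots\phi_k(\gamma(t_k))$, then $\cF_{x,t}(f)$ exists and
\[
 \cF_{x,t}(f)=\big[U(t_1)\phi_1U(t_2-t_1)\phi_2\cdots U(t_k-t_{k-1})\phi_k\big](x)\,.
\]
In particular, $\cF_{x,t}$ is a linear map on the algebra spanned by these functions, and it represents $U(t)$.
\item If $m\ge0$ and $f_m(\gamma)=\psi_0(\gamma(t))\big(\int_0^tV(\gamma(s))\dd s\big)^m$, then $\cF_{x,t}(f_m)$ exists, and $\frac{(-i/\hbar)^m}{m!}\cF_{x,t}(f_m)$ is the $m$-th term of the Dyson series of \eqref{Sch}. The series converges in $L^2(G)$ and pointwise, and its sum is a classical solution of \eqref{Sch}.
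\end{enumerate}}
\medskip

Parts (1) and (2) are proved in Theorems \ref{thm-cyl} and \ref{thm-Dyson}, which also show that the $n$-th approximation has error $O(1/n)$.

The proof in \cite{DMM} first changes variables from the Cartan coordinates to left-invariant velocities. It then computes the Fourier transform of a matrix-valued distribution, by polar coordinates and a deformation of contours, so as to turn the oscillatory integrals into Gaussian ones. The limit $n\to\infty$ is taken three times: by a Chernoff theorem for one time, by an induction for several times, and by a further Gaussian computation for the Dyson terms. The Peter-Weyl theorem is used to multiply finite energy functions.

We replace these steps by three observations. First, in the Cartan coordinates themselves the integrand is a product of $n$ matrices, each depending on a single increment, once the path is lifted to $G\times G$. Second, these matrices have bounded derivatives of all orders, so their oscillatory integrals are controlled by integration by parts on the real domain. Third, comparing the product with its expected limit factor by factor gives a bound which is uniform in $t_1,\dots,t_k$. The Dyson terms then follow by integrating this bound.

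From \cite{DMM} we keep the idea of working with matrices on a finite dimensional invariant space and of expanding one time step; finite energy data were used earlier in \cite{Tha1}. The individual tools are classical. The lift to $G\times G$ is the known description of a rolling symmetric space, \textit{cf.} \cite{JMS} and \cite[Prop.~6.2, Cor.~6.4]{Schlarb}. Identity \eqref{horizontal} is an instance of the horizontal Laplacian of Eells, Elworthy and Malliavin \cite[\S3.1]{Hsu}. Lemma \ref{lem-osc} is a standard form of stationary phase \cite[\S\S7.7--7.8]{Hor}, and the telescoping sum is the one in the usual proof of the Lie product formula \cite[Thm.~VIII.29]{RS1}. Our contribution is their combination. Everything is proved below, apart from the textbook facts recalled in Sections \ref{sec-Lie} and \ref{sec-map} and in the Appendix. No result of \cite{DMM} is used.

Section \ref{sec-Lie} contains the Lie theoretic preliminaries, and Section \ref{sec-map} the oscillatory integrals and the definition of the Feynman map. Cylinder functions are integrated in Section \ref{sec-cyl}, and the potential is added in Section \ref{sec-Dyson}. The Appendix proves two known propositions.

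\section{Preliminaries on compact Lie groups}\label{sec-Lie}

Throughout, $G$ is a compact Lie group of dimension $d$, not necessarily connected, with unit $e$ and a bi-invariant Riemannian metric. We identify its Lie algebra $\fg$ with $\bR^d$ through an orthonormal basis $X_1,\dots,X_d$, and we write $aYb$ for the translate of $Y\in\fg$ by $a$ on the left and $b$ on the right. We rely on two standard facts.
\begin{enumerate}[(A)]
\item The Levi-Civita connection satisfies $\nabla_XY=\frac12[X,Y]$ on left-invariant fields \cite[\S7]{Mil}. Hence one-parameter subgroups are geodesics, and a field $\gamma(s)Z(s)$ along a curve $\gamma$ is parallel if and only if $\dot Z+\frac12[\gamma^{-1}\dot\gamma,Z]=0$.
\item As on any closed manifold, $\Delta$ is essentially selfadjoint on $C^\infty(G)$ and commutes with isometries, and the eigenspaces of its closure $\overline\Delta$ are finite dimensional and consist of smooth functions \cite{Cha}.
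\end{enumerate}
The linear span of the eigenspaces is the space $F_G$ of \textbf{finite energy functions}.

We shall work on the group $P:=G\times G$. For $h\in C^\infty(G)$ and $\xi\in\fg$ set
\[
 p(a,b):=ab^{-1}\,,\qquad \tilde h:=h\circ p\,,\qquad
 \rho(\xi):=\big(\exp(\xi/2),\exp(-\xi/2)\big)\in P\,.
\]
Let $D_\xi$ be the left-invariant vector field on $P$ with flow $z\mapsto z\rho(s\xi)$. It is linear in $\xi$. Put $D_\nu:=D_{X_\nu}$ and $L:=\frac{i\hbar}{2}\sum_{\nu=1}^dD_\nu^2$.

Since $y\mapsto ayb^{-1}$ is an isometry, the $d$ curves $s\mapsto p\big((a,b)\rho(sX_\nu)\big)=a\exp(sX_\nu)b^{-1}$ are geodesics with orthonormal initial velocities. The second derivatives of $h$ along them add up to the trace of its Hessian, so that
\begin{equation}\label{horizontal}
 L\tilde h=\frac{i\hbar}{2}\,(\Delta h)\circ p\,,\qquad h\in C^\infty(G)\,.
\end{equation}

If a finite dimensional space $E\subset C^\infty(P)$ is invariant under right translations, then $D_\xi$ and $L$ act on it as matrices, and
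\begin{equation}\label{translation}
 (e^{D_\xi}u)(z)=u(z\rho(\xi))\,,\qquad u\in E\,.
\end{equation}
In particular $e^{D_\xi}$ is unitary for the scalar product of $L^2(P)$. The next proposition is the only place where the finite energy hypothesis is needed.

\begin{proposition}\label{prop-E}
Let $\phi_1,\dots,\phi_k\in F_G$. There are finite dimensional subspaces $\bC1=E_0\subset E_1\subset\dots\subset E_k$ of $C^\infty(P)$, invariant under right translations, such that:
\begin{enumerate}[(a)]
\item $\tilde\phi_jE_r\subset E_{r+1}$ for all $j$ and all $r<k$;
\item if $h\in C^\infty(G)$ and $\tilde h\in E_r$, then $h\in F_G$ and $e^{sL}\tilde h=(U(s)h)\circ p$ for all $s\in\bR$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E_1$ be the span of $1$ and of the right translates of the $\tilde\phi_j$, which are the functions $(a,b)\mapsto\phi_j(acb^{-1})$ with $c\in G$. Let $\chi_1,\dots,\chi_N$ be a basis of a finite sum of eigenspaces containing all the $\phi_j$. By (B) we can write $\phi_j(acb^{-1})=\sum_qh_{jq}(a,b)\chi_q(c)$, so $E_1$ lies in the span of $1$ and of the finitely many functions $h_{jq}$. Let $E_r$ be the span of the products of $r$ elements of $E_1$. These spaces are finite dimensional, nested and invariant, and they satisfy (a).

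The space $\{h\in C^\infty(G):\tilde h\in E_r\}$ is finite dimensional because $p$ is onto, and it is $\Delta$-invariant by \eqref{horizontal}. As $\Delta$ is symmetric, this space is spanned by eigenfunctions. For an eigenfunction, (b) is immediate from \eqref{horizontal}.
\end{proof}

\section{Oscillatory integrals and the Feynman map}\label{sec-map}

\subsection{Oscillatory integrals on \texorpdfstring{$\bR^N$}{Euclidean space}}

For $\tau>0$ and a scalar or matrix-valued function $F$ on $\bR^N$, the normalized \textbf{oscillatory integral} of $F$ is
\[
 J_\tau(F):=\lim_{\epsilon\downarrow0}\,(2\pi i\tau)^{-N/2}\int_{\bR^N}e^{\frac{i|\xi|^2}{2\tau}}F(\xi)\varphi(\epsilon\xi)\,\dd\xi\,,\qquad i^{1/2}:=e^{i\pi/4}\,.
\]
The limit is required to exist, and to be the same, for every Schwartz function $\varphi$ with $\varphi(0)=1$. This notion is unaffected by linear changes of variables. We set $|F|_r:=\max_{|\alpha|\le r}\sup_\xi\|\partial^\alpha F(\xi)\|$ and write $F\in C_b^\infty$ if $F$ is smooth and all these norms are finite. The Laplacian of $\bR^N$ is denoted by $\Delta_0$.

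\begin{lemma}\label{lem-osc}
The integral $J_\tau(F)$ exists for all $F\in C_b^\infty$ and $\tau>0$. Moreover:
\begin{enumerate}[(a)]
\item if $F_1,\dots,F_n\in C_b^\infty$ are matrix-valued functions of separate variables, then
\[
 J_\tau\big(F_1(\xi_1)\cdots F_n(\xi_n)\big)=J_\tau(F_1)\cdots J_\tau(F_n)\,;
\]
\item if $\Sigma\subset\bR^m$ is compact, $F_s(\xi)$ is continuous on $\Sigma\times\bR^N$ and $\{F_s\}_{s\in\Sigma}$ is bounded in $C_b^\infty$, then $J_\tau\big(\int_\Sigma F_s\,\dd s\big)=\int_\Sigma J_\tau(F_s)\,\dd s$;
\item for $0<\tau\le1$, with $C$ independent of $\tau$ and $F$,
\[
 \Big\|J_\tau(F)-F(0)-\frac{i\tau}{2}\Delta_0F(0)\Big\|\le C\tau^2|F|_{2N+4}\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling, $J_\tau(F)=J_1(F(\sqrt\tau\,\cdot))$, so we start with $\tau=1$. Put
\[
 Q_jF:=(1-\partial_j)\Big(\frac{F}{1+i\xi_j}\Big)\,,\qquad Q:=Q_1^2\cdots Q_N^2\,.
\]
Since $(1+\partial_j)e^{i|\xi|^2/2}=(1+i\xi_j)e^{i|\xi|^2/2}$, integration by parts gives
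\begin{equation}\label{parts}
 J_1(F)=(2\pi i)^{-N/2}\int_{\bR^N}e^{i|\xi|^2/2}\,QF(\xi)\,\dd\xi
\end{equation}
for Schwartz functions $F$. The operator $Q$ has order $2N$, and its coefficients are bounded by a multiple of the integrable function $\prod_j(1+\xi_j^2)^{-1}$. Now let $F\in C_b^\infty$ and $F^\epsilon:=\varphi(\epsilon\,\cdot)F$, with $0<\epsilon\le1$. Then $F^\epsilon$ is a Schwartz function, $|F^\epsilon|_r\le C_{r,\varphi}|F|_r$, and each derivative of $F^\epsilon$ tends pointwise to that of $F$ as $\epsilon\downarrow0$. By dominated convergence $J_1(F)$ exists and is given by \eqref{parts}. Scaling back, $J_\tau(F)$ exists for all $\tau>0$, and
\begin{equation}\label{bound}
 \|J_\tau(F)\|\le C\max(1,\tau^N)\,|F|_{2N}\,.
\end{equation}

(a) The left-hand side exists, so we may compute it with a product cut-off $\varphi$. Fubini's theorem then applies.

(b) By Fubini's theorem the identity holds for $F_s^\epsilon$. By \eqref{bound}, $J_\tau(F_s^\epsilon)$ is bounded uniformly in $s$ and $\epsilon$, so we may let $\epsilon\downarrow0$.

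(c) For a Schwartz function $F$, the number $J_\tau(F)$ is the value at the origin of the free evolution $e^{i\tau\Delta_0/2}F$. Taylor's formula in $\tau$ reads
\[
 J_\tau(F)=F(0)+\frac{i\tau}2\Delta_0F(0)-\frac14\int_0^\tau(\tau-\sigma)\,J_\sigma(\Delta_0^2F)\,\dd\sigma\,,
\]
and \eqref{bound} gives the claim. For $F\in C_b^\infty$, apply this to $F^\epsilon$ with a fixed $\varphi$ and let $\epsilon\downarrow0$.
\end{proof}

\subsection{The Feynman map on \texorpdfstring{$G$}{G}}

Fix $x\in G$ and $t>0$, and identify $T_xG$ with $\fg$ by left translation. Let $\cH_{x,t}(G)$ be the set of absolutely continuous curves $\gamma\colon[0,t]\to G$ with $\gamma(0)=x$ and $\int_0^t|\dot\gamma|^2\dd s<\infty$. The \textbf{Cartan development} of $\gamma$ is the curve $w\colon[0,t]\to\fg$ such that $w(0)=0$ and $\dot w(s)$ is the parallel transport of $\dot\gamma(s)$ back to $x$ along $\gamma$. It has the same energy as $\gamma$, and it determines $\gamma$ (see, e.g., \cite{AnDri}).

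Divide $[0,t]$ into $n$ \textbf{cells} $[(l-1)\delta,l\delta]$ of length $\delta:=t/n$. For $\bxi=(\xi_1,\dots,\xi_n)\in\fg^n=\bR^{nd}$, let $w_\bxi$ be the polygonal path from $0$ which is affine on the $l$-th cell, with increment $\xi_l$. Let $\gamma_\bxi\in\cH_{x,t}(G)$ be the curve whose development is $w_\bxi$. Its energy is $|\bxi|^2/\delta$, so the kinetic factor in \eqref{heur} is $e^{i|\bxi|^2/(2\hbar\delta)}$. The following is the definition used in \cite[\S3]{DMM}, written in terms of the increments.

\begin{definition}\label{def-F}
The \textbf{Feynman map} of $f\colon\cH_{x,t}(G)\to\bC$ is
\[
 \cF_{x,t}(f):=\lim_{n\to\infty}I_n(f)\,,\qquad
 I_n(f):=J_{\hbar\delta}\big(\bxi\mapsto f(\gamma_\bxi)\big)\,,
\]
whenever all the $I_n(f)$ and their limit exist.
\end{definition}

By construction, $\cF_{x,t}$ is linear on its domain. On $G$ the curves $\gamma_\bxi$ can be written down explicitly.

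\begin{proposition}\label{prop-roll}
Define $z\colon[0,t]\to P$ by $z(0)=(x,e)$ and
\begin{equation}\label{lift}
 z(s+\theta\delta)=z(s)\rho(\theta\xi_l)\qquad\text{whenever }[s,s+\theta\delta]\text{ lies in the $l$-th cell}.
\end{equation}
Then $\gamma_\bxi=p\circ z$.
\end{proposition}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{The Feynman map of cylinder functions}\label{sec-cyl}

In this section $\phi_1,\dots,\phi_k\in F_G$ and $0\le t_1\le\dots\le t_k\le t$. We compare $I_n(f)$ with $K(x)$, where
\begin{equation}\label{fK}
 f(\gamma):=\prod_{j=1}^k\phi_j(\gamma(t_j))\,,\qquad
 K:=U(t_1)\phi_1U(t_2-t_1)\phi_2\cdots U(t_k-t_{k-1})\phi_k\,.
\end{equation}
Each $U$ acts on everything to its right. All constants, including those implied by the symbol $O$, may depend on $G,\hbar,t,\phi_1,\dots,\phi_k$, but not on $n$, $x$ or $t_1,\dots,t_k$.

\subsection{Reduction to products of matrices}

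Take the spaces $E_r$ of Proposition \ref{prop-E}, and regard $D_\xi$ and $L$ as matrices on $E_k$, with the operator norm coming from $L^2(P)$. Let $M_j$ be any linear operator on $E_k$ which agrees on $E_{k-1}$ with the multiplication by $\tilde\phi_j$. For an operator $A$ on $E_k$ set
\[
 \ev(A):=(A1)(x,e)\,.
\]
Since $E_k$ is finite dimensional, $|\ev(A)|\le C\|A\|$.

Assign each $t_j$ to the first cell that contains it, and call a cell \textbf{marked} if it receives at least one $t_j$. There are at most $k$ marked cells. If the $l$-th cell is not marked, set
\[
 F_l(\xi):=e^{D_\xi}\,,\qquad B_l:=e^{\delta L}\,.
\]
If it receives $t_q,\dots,t_r$, these times cut it into consecutive pieces of lengths $\theta_{q-1}\delta,\dots,\theta_r\delta$, some of which may vanish. In this case set
\begin{align*}
 F_l(\xi)&:=e^{\theta_{q-1}D_\xi}M_q\,e^{\theta_qD_\xi}\cdots M_r\,e^{\theta_rD_\xi}\,,\\
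 B_l&:=e^{\theta_{q-1}\delta L}M_q\,e^{\theta_q\delta L}\cdots M_r\,e^{\theta_r\delta L}\,.
\end{align*}

\begin{lemma}\label{lem-prod}
We have
\begin{equation}\label{products}
 f(\gamma_\bxi)=\ev\big(F_1(\xi_1)\cdots F_n(\xi_n)\big)\,,\qquad K(x)=\ev(B_1\cdots B_n)\,.
\end{equation}
Moreover, each norm $|F_l|_r$ is bounded independently of $n$, $l$ and $t_1,\dots,t_k$.
\end{lemma}
\begin{proof}
In both products $M_1,\dots,M_k$ occur once each and in this order, and the other factors preserve every $E_r$. When the product is applied to $1\in E_0$, the operator $M_j$ therefore acts on an element of $E_{k-j}$, and so it acts as the multiplication by $\tilde\phi_j$.

Read the first product from left to right, starting at $z(0)=(x,e)$. By \eqref{translation} and \eqref{lift}, a factor $e^{\theta D_{\xi_l}}$ moves the point of evaluation from $z(s)$ to $z(s+\theta\delta)$. Thus $M_j$ is reached at $z(t_j)$, where it contributes $\tilde\phi_j(z(t_j))=\phi_j(\gamma_\bxi(t_j))$ by Proposition \ref{prop-roll}. This proves the first identity.

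The second product equals $e^{t_1L}M_1e^{(t_2-t_1)L}\cdots M_ke^{(t-t_k)L}$. Apply it to $1$, using $L1=0$ and then Proposition \ref{prop-E}(b) from right to left. The result is $K\circ p$, which proves the second identity.

Finally, let $\kappa:=\max_\nu\|D_\nu\|$. We have $\|e^{D_\xi}\|=1$, and Duhamel's formula gives
\[
 \partial_\nu e^{D_\xi}=\int_0^1e^{D_{\sigma\xi}}D_\nu\,e^{D_{(1-\sigma)\xi}}\,\dd\sigma\,.
\]
By induction on $|\alpha|$ and the Leibniz rule, $\|\partial^\alpha e^{D_\xi}\|\le\kappa^{|\alpha|}$. The same bound holds for $e^{\theta D_\xi}$ with $0\le\theta\le1$, and each $F_l$ is a product of at most $k+1$ such factors and at most $k$ of the fixed matrices $M_j$.
\end{proof}

\subsection{Passage to the limit}

\begin{theorem}\label{thm-cyl}
Let $f$ and $K$ be as in \eqref{fK}. Then $I_n(f)$ exists for every $n$, and there is a constant $C$, independent of $n$, $x$ and $t_1,\dots,t_k$, such that
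\begin{equation}\label{main}
 |I_n(f)-K(x)|\le\frac Cn\qquad\text{for all }n\ge\hbar t\,.
\end{equation}
In particular $\cF_{x,t}(f)=K(x)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-prod} and Lemma \ref{lem-osc}(a), $I_n(f)$ exists and
\[
 I_n(f)=\ev(A_1\cdots A_n)\,,\qquad A_l:=J_{\hbar\delta}(F_l)\,.
\]
Let $n\ge\hbar t$, so that $\hbar\delta\le1$, and apply Lemma \ref{lem-osc}(c) with $N=d$.
\begin{itemize}
\item On an unmarked cell, $F_l(0)=I$ and $\Delta_0F_l(0)=\sum_\nu D_\nu^2$. Hence $A_l$ and $B_l$ are both equal to $I+\delta L+O(\delta^2)$.
\item On a marked cell, $A_l$ and $B_l$ are both equal to $M_q\cdots M_r+O(\delta)$.
\end{itemize}
So there is $c\ge1$ such that $\|A_l\|$ and $\|B_l\|$ are at most $e^{c\delta}$ on unmarked cells and at most $c$ on marked cells. The identity
\[
 A_1\cdots A_n-B_1\cdots B_n=\sum_{l=1}^nA_1\cdots A_{l-1}(A_l-B_l)B_{l+1}\cdots B_n
\]
now gives
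\[
 \|A_1\cdots A_n-B_1\cdots B_n\|\le c^ke^{ct}\sum_{l=1}^n\|A_l-B_l\|=O(n\delta^2+k\delta)=O(1/n)\,.
\]
Applying $\ev$ and using \eqref{products}, we obtain \eqref{main}.
\end{proof}

Since repeated times are allowed, a product of functions of the form \eqref{fK} is again of this form. Their span is therefore an algebra, on which $\cF_{x,t}$ is defined and linear. For $k=1$ and $t_1=t$ we get $\cF_{x,t}(f)=(U(t)\phi_1)(x)$. This completes the proof of part (1).

\begin{remark}
In \cite[\S4.1]{DMM} the integrals $I_n(f)$ are rewritten in terms of the left-invariant velocities of the piecewise geodesic. That substitution preserves norm and volume, but in general it is not linear, so a non-radial cut-off $\varphi(\epsilon\,\cdot)$ need not keep its form. The issue does not arise here, since we stay in the Cartan coordinates. If one prefers to define $I_n$ by the left-invariant velocities, the same proof gives the same limit: replace $P$, $p$, $\rho$ and $(x,e)$ by $G$, the identity map, $\exp$ and $x$.
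\end{remark}

\section{The Dyson series}\label{sec-Dyson}

Let $\psi_0,V\in F_G$, and let $\Sigma_m:=\{s\in\bR^m:0\le s_1\le\dots\le s_m\le t\}$. The Dyson series of \eqref{Sch} is $\sum_{m\ge0}(-i/\hbar)^mu_m(t)$, where $u_0(t):=U(t)\psi_0$ and
\begin{equation}\label{um}
 u_m(t):=\int_{\Sigma_m}U(s_1)VU(s_2-s_1)V\cdots VU(t-s_m)\psi_0\,\dd s\,,\qquad m\ge1\,.
\end{equation}
Its convergence is well known, \textit{cf.} \cite[\S X.12]{RS2} and \cite{Tha1}. We need it in the following form.

\begin{proposition}\label{prop-Dyson}
For $\psi_0,V\in C^\infty(G)$ the Dyson series converges in $L^2(G)$ and in every $C^r(G)$, locally uniformly in $t\ge0$. Its sum is the unique $L^2$ solution of \eqref{Sch}, and it is a classical solution.
\end{proposition}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

Because \eqref{main} is uniform in the times, it can be integrated over $\Sigma_m$. This gives part (2).

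\begin{theorem}\label{thm-Dyson}
Let $\psi_0,V\in F_G$, $m\ge0$ and $f_m(\gamma):=\psi_0(\gamma(t))\big(\int_0^tV(\gamma(s))\dd s\big)^m$. Then $I_n(f_m)$ exists for every $n$, and $I_n(f_m)=m!\,u_m(t)(x)+O(1/n)$ as $n\to\infty$, uniformly in $x$. Hence $\cF_{x,t}(f_m)=m!\,u_m(t)(x)$, and the solution of \eqref{Sch} is
\[
 \psi(t,x)=\sum_{m=0}^\infty\frac{(-i/\hbar)^m}{m!}\,\cF_{x,t}(f_m)\,,
\]
with the convergence stated in Proposition \ref{prop-Dyson}.
\end{theorem}
\begin{proof}
The case $m=0$ is contained in Theorem \ref{thm-cyl}. For $m\ge1$ we have, by symmetry,
\[
 f_m=m!\int_{\Sigma_m}g_s\,\dd s\,,\qquad
 g_s(\gamma):=V(\gamma(s_1))\cdots V(\gamma(s_m))\,\psi_0(\gamma(t))\,.
\]
Each $g_s$ is of the form \eqref{fK}, with $k=m+1$ and with functions $\phi_j$ which do not depend on $s$. For fixed $n$, the function $g_s(\gamma_\bxi)$ is continuous in $(s,\bxi)$ by Proposition \ref{prop-roll}, and it is bounded in $C_b^\infty$ uniformly in $s$ by Lemma \ref{lem-prod}. Lemma \ref{lem-osc}(b) then gives
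\[
 I_n(f_m)=m!\int_{\Sigma_m}I_n(g_s)\,\dd s\,.
\]
By \eqref{main}, $I_n(g_s)$ equals the integrand of \eqref{um}, evaluated at $x$, up to an error $O(1/n)$ which is uniform in $s$ and $x$. The last assertion follows from Proposition \ref{prop-Dyson}.
\end{proof}

\section{Conclusions}

The theorem of \cite{DMM} comes down to the estimate \eqref{main}. In its proof the unmarked cells contribute at most $n$ errors of order $n^{-2}$, and the marked cells at most $k$ errors of order $n^{-1}$.

The geometry of $G$ enters only through \eqref{horizontal} and Propositions \ref{prop-E} and \ref{prop-roll}, which express the fact that $G$ is the symmetric space $(G\times G)/G$. This suggests compact symmetric spaces as the natural setting for the argument, with transvections in the role of $\rho(\xi)$. As in \cite{DMM}, the potential is treated term by term. We make no claim about the Feynman map of the full exponential in \eqref{heur}, nor about general Riemannian manifolds.

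\appendix
\section{Proofs of two known propositions}\label{app}

\noindent\textbf{Proof of Proposition \ref{prop-roll}.}
Write $z=(a,b)$, $w=w_\bxi$ and $\gamma:=p\circ z=ab^{-1}$. Inside each cell, \eqref{lift} gives $a^{-1}\dot a=\frac12\dot w=-b^{-1}\dot b$. Therefore
\[
 \dot\gamma=a\dot wb^{-1}\,,\qquad \gamma^{-1}\dot\gamma=\Ad_b\dot w\,.
\]
For fixed $Y\in\fg$, the continuous field $aYb^{-1}$ along $\gamma$ equals $\gamma Z$ with $Z:=\Ad_bY$, and
\[
 \dot Z=\Ad_b[b^{-1}\dot b,Y]=-\tfrac12[\gamma^{-1}\dot\gamma,Z]\,.
\]
By (A) this field is parallel, and its initial value is $xY$. Taking $Y=\dot w(s)$, we see that the parallel transport of $\dot\gamma(s)$ back to $x$ is $x\dot w(s)$. So $w$ is the development of $\gamma$.\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-Dyson}.}
For an integer $r\ge0$, let $H^r$ be the Sobolev space of $G$, with norm $\|u\|_r:=\|(1-\overline\Delta)^{r/2}u\|_{L^2}$. We use three standard properties \cite[Chs.~4, 5]{Tay}: $U$ is a strongly continuous unitary group on $H^r$; multiplication by a smooth $V$ is bounded on $H^r$, say with norm $c_r$; and $H^r$ embeds continuously in $C^q(G)$ if $r>q+d/2$.

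Since $\Sigma_m$ has volume $t^m/m!$, Equation \eqref{um} gives $\|u_m(t)\|_r\le\frac{(c_rt)^m}{m!}\|\psi_0\|_r$. Hence the series converges in every $H^r$, locally uniformly in $t$. Equation \eqref{um} also gives $u_m(t)=\int_0^tU(t-s)Vu_{m-1}(s)\,\dd s$. So the sum $\psi(t)$ is continuous with values in every $H^r$, and
\[
 \psi(t)=U(t)\psi_0-\frac i\hbar\int_0^tU(t-s)V\psi(s)\,\dd s\,.
\]
This is the integral form of \eqref{Sch}, and by Gronwall's inequality it has only one continuous $L^2$-valued solution. As $\psi$ is continuous in $H^{r+2}$, we may differentiate the identity in $H^r$. Thus $\psi$ is $C^1$ in time and satisfies \eqref{Sch} in every $H^r$. The embedding into $C^q(G)$ gives the remaining assertions.\hfill$\Box$

\end{document}
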